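\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\A}{\alpha}
\newcommand{\D}{\operatorname{div}}

\begin{document}

\title[Space-like quantitative uniqueness]{Space-like quantitative uniqueness for parabolic operators without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arya and Banerjee on the sharp order of vanishing, at a fixed time, of solutions to parabolic equations with Lipschitz principal part and $C^1$ potential. The Carleman estimate on which earlier proofs rest is replaced by a differential inequality of Riccati type for a frequency function. The only result that we quote is interior $L^2$ regularity.
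\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

This note concerns the order of vanishing, at the time level $t=0$, of real solutions to
\begin{equation}\label{meq}
Pu:=u_t+\D(A(x,t)\n u)+V(x,t)u=0
\end{equation}
in $Q_4=B_4\times[0,16]$. The real symmetric matrix $A$ satisfies
\begin{equation}\label{assump}
\Lambda^{-1}\mathbb I_n\le A\le\Lambda\mathbb I_n,\qquad |A(x,t)-A(y,\tau)|\le K\big(|x-y|+|t-\tau|^{1/2}\big),
\end{equation}
and the real potential $V$ is measured by
\[
\|V\|_1=\|V\|_{L^\infty(Q_4)}+\|\n_xV\|_{L^\infty(Q_4)},\qquad
[V]_{1/2}=\sup_{(x,t),(x,\tau)\in Q_4}\frac{|V(x,t)-V(x,\tau)|}{|t-\tau|^{1/2}}.
\]

The question goes back to the elliptic theory. Donnelly and Fefferman \cite{DF} proved that a Laplace eigenfunction with eigenvalue $\lambda$ on a closed manifold vanishes to order at most $C\sqrt\lambda$, and spherical harmonics attain this rate. For $\Delta u=Vu$, Bakri \cite{Bk} and Zhu \cite{Zhu1} obtained the corresponding bound $C(1+\|V\|_{W^{1,\infty}}^{1/2})$. For merely bounded $V$, Bourgain and Kenig \cite{BK} obtained the exponent $2/3$.

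In the parabolic case, space-like strong unique continuation and doubling under \eqref{assump} are due to Escauriaza, Fern\'andez and Vessella \cite{EF,EFV}; see \cite{KT} for rougher coefficients. Zhu \cite{Zhu2} found the square root dependence on $V$ for an order of vanishing averaged in time. Arya and Banerjee \cite{AB} then obtained it at a fixed time. Their result, which we reprove here, is the following.

\begin{thrm}\label{main}
Let $u$ solve \eqref{meq} in $Q_4$, with $u(\cdot,0)\not\equiv0$ in $B_1$. Put
\[
I=\int_{B_1}u^2(x,0)\,dx,\qquad \Theta=\frac1I\int_{Q_4}u^2\,dxdt,\qquad M=1+\|V\|_1^{1/2}+[V]_{1/2}^{1/2}.
\]
There is $N=N(n,\Lambda,K)\ge1$ such that, with $\mathcal K=N\log(N\Theta)+NM$,
\begin{equation}\label{df}
\int_{B_r}u^2(x,0)\,dx\ \ge\ r^{\mathcal K}I\ \ge\ r^{\mathcal K+1/I}\qquad\text{for all }0<r\le1/2.
\end{equation}
\end{thrm}

The inequality between the outer terms of \eqref{df} is \cite[Theorem 1.1]{AB}. There $\Theta$ carries an extra factor $N$, which only enlarges the exponent.

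The proof in \cite{AB} rests on a quantitative form of the Carleman estimate of \cite{EF,EFV}. So do its extensions to equations with a drift \cite{ABG} and to H\"older potentials \cite{BG}. That route needs a time weight defined by an ordinary differential equation, logarithmic inequalities for Gaussian tails, and a long integration by parts, followed by an argument with the fundamental solution. We use none of these.

Our main tool is Lemma \ref{freq}. After conjugation by a Gaussian and freezing of the coefficients at $t=0$, the equation reads $v_t+X_0v-S_0v=f$, where $X_0$ is antisymmetric and $S_0$ is a perturbed harmonic oscillator. The derivative of the quotient $\lambda=(S_0v,v)/\|v\|^2$ contains the good term $\|S_0v-\lambda v\|^2$. We observe that one elliptic estimate controls every error caused by $A$ and $V$ in terms of $\|S_0v\|$, and that
\[
\|S_0v\|^2=\|S_0v-\lambda v\|^2+\lambda^2\|v\|^2 .
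\]
The good term absorbs the first summand. The second makes the resulting differential inequality superlinear, but this is harmless on the short time interval that we need.

Several of the ingredients are borrowed. The Gaussian frequency is due to Poon \cite{Po}. Differentiating a Dirichlet quotient after splitting the operator into symmetric and antisymmetric parts is the logarithmic convexity method; see \cite{AN,EKPV,Ph}. The vector field $A(x,0)x$ and the freezing in time appear in the Carleman estimates of \cite{EF,AB}. The overall scheme (persistence of mass in time, a frequency bound at $t=0$, doubling, a chain of balls) is that of \cite{EFV}.

The closest earlier argument is \cite[Section 2]{EFV}. It treats $\p_t+\Delta$ by a frequency function, and the authors note that the method extends to time-independent leading coefficients; for the class \eqref{assump} they turn to a Carleman estimate. Frequency functions are also used in \cite{CK,KL} when the principal part is the Laplacian, and in \cite{BP} for $C^2$ coefficients. Almost monotonicity at small scales for Lipschitz coefficients, under a growth or doubling bound on the solution, is proved in \cite{HJ,HKM} in the study of nodal sets.

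Section \ref{s:n} fixes the notation and records two standard facts. Section \ref{s:main} contains the proof of Theorem \ref{main}.

\section{Preliminaries and notation}\label{s:n}

We write $B_r(y)$ for the ball of radius $r$ centered at $y\in\R^n$, and put $B_r=B_r(0)$ and $Q_r=B_r\times[0,r^2]$. The operators $\n$, $\n^2$ and $\D$ act in $x$, a prime denotes $d/dt$, and $|\cdot|$ is the Hilbert--Schmidt norm on matrices. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^n)$ at a fixed time, and an integral with no domain is taken in $x$ over $\R^n$. Solutions are weak solutions. The space $W^{2,1}_2$ consists of the functions $w$ with $w,\n w,\n^2w,w_t\in L^2$.

The first fact is interior $L^2$ regularity; see \cite[Chapter III]{LSU}. It is Caccioppoli's inequality applied to $u$ and to its difference quotients in $x$. Since the equation is backward in time, it holds up to $t=0$.

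\begin{lemma}\label{reg}
Assume \eqref{assump}, and let $u_t+\D(A\n u)=h$ in $Q_4$, with $u,h\in L^2(Q_4)$. Then $u\in W^{2,1}_2(Q_3)\cap C([0,9];H^1(B_3))$, and
\[
\sup_{0\le t\le9}\|u(\cdot,t)\|^2_{H^1(B_3)}\le C_0\big(\|u\|_{L^2(Q_4)}+\|h\|_{L^2(Q_4)}\big)^2,\qquad C_0=C_0(n,\Lambda,K).
\]
\end{lemma}

The second fact is a Rellich identity.

\begin{lemma}\label{rellich}
Let $B=(b_{ij})$ be symmetric, with $B(0)=\mathbb I_n$ and $|B(x)-B(y)|\le|x-y|$ in $B_1$. Let $W\ge0$ be Lipschitz, and put $z=Bx$ and $S=-\D(B\n\,\cdot)+W$. If $v\in H^2$ has compact support in $B_1$, then
\[
(2z\cdot\n v+v\D z,\,Sv)=\int\big(2B\n v\cdot\n v-(z\cdot\n W)v^2\big)+O\Big(\int|x|\big(|\n v|^2+Wv^2+|v||Sv|\big)\Big).
\]
\end{lemma}

\begin{proof}
Write $v_i=\p_iv$ and sum over repeated indices. Since $2b_{ij}v_jv_{ik}=b_{ij}\p_k(v_iv_j)$, integration by parts gives
\[
2(z\cdot\n v,Sv)=\int\big(2b_{ij}(\p_iz_k)v_jv_k-\D(b_{ij}z)v_iv_j-\D(Wz)v^2\big).
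\]
Now $z=O(|x|)$ and $\p_iz_k=\delta_{ik}+O(|x|)$. Up to the stated error, the right-hand side therefore equals $\int(2B\n v\cdot\n v-(z\cdot\n W)v^2)-n(v,Sv)$, while $(v\D z,Sv)$ equals $n(v,Sv)$. Adding the two proves the lemma.
\end{proof}

\begin{rmrk}
The letter $C$ and the constants implicit in $O(\cdot)$ depend only on $n$, and may change at each occurrence. A constant is called universal if it depends only on $n$, $\Lambda$ and $K$.
\end{rmrk}

\section{Proof of Theorem \ref{main}}\label{s:main}

We first work in $Q_1$ with a parameter $\A\ge\A_0$, where $\A_0=\A_0(n)\ge100$ is fixed in Lemma \ref{freq}. We assume that
\begin{equation}\label{norm}
\begin{cases}
A(0,0)=\mathbb I_n,\qquad |A(x,t)-A(y,\tau)|\le\frac14\big(|x-y|+|t-\tau|^{1/2}\big),\\[2pt]
|V|+|\n V|\le\A^2,\qquad |V(x,t)-V(x,0)|\le\A^2\sqrt t.
\end{cases}
\end{equation}
In particular $|A-\mathbb I_n|\le\frac12$. The general case will be reduced to this one by a linear change of variables.

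Let $a,T>0$ satisfy $\A(T+a)\le\frac12$. For $0\le t\le T$ put
\[
s=t+a,\qquad \phi=\frac{|x|^2}{8s}-\A\log s,\qquad m=\Big(\frac{|x|^2}{s^2}+\frac\A s\Big)^{1/2}.
\]
We will repeatedly use the inequalities
\begin{equation}\label{m}
|x|\le sm,\qquad \A\le sm^2,\qquad \A\le m .
\end{equation}
A direct computation gives
\begin{equation}\label{conj}
e^{-\phi}P(e^\phi v)=v_t+Xv-Sv,
\end{equation}
where
\[
Xv=\frac{2Ax\cdot\n v+v\D(Ax)}{4s},\qquad Sv=-\D(A\n v)+Wv,\qquad W=\frac{2|x|^2-Ax\cdot x}{16s^2}+\frac\A s-V.
\]
Note that $(Xv,v)=0$ when $v$ has compact support in $B_1$. Since $|V|\le\A^2\le\A/(2s)$, we also have
\begin{equation}\label{W}
m^2/32\le W\le2m^2 .
\end{equation}
Let $P_0,X_0,S_0,W_0$ be the objects obtained on replacing $A,V$ by $A_0=A(\cdot,0)$ and $V_0=V(\cdot,0)$. They satisfy \eqref{conj} and \eqref{W} as well. Define
\[
H(t)=\|v\|^2,\qquad D(t)=(S_0v,v),\qquad F(t)=\frac{sD(t)}{H(t)}.
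\]
We call $F$ the frequency. By \eqref{W},
\begin{equation}\label{D}
\text{both $D$ and $(Sv,v)$ lie between $\tfrac1{32}$ and $2$ times }\ \|\n v\|^2+\|mv\|^2 .
\end{equation}
In particular $F\ge\A/32$.

The next lemma takes the place of the Carleman estimate.

\begin{lemma}\label{freq}
Assume \eqref{norm}, with $\A\ge\A_0$ and $\A_0$ large depending on $n$. Let $w\in W^{2,1}_2(B_1\times(0,T))$ vanish for $x$ outside a compact subset of $B_1$, and put $v=e^{-\phi}w$. Suppose that $H>0$ on $[0,T]$ and that $\|e^{-\phi}Pw\|\le\|v\|$ for a.e.\ $t$. Then $H$ and $F$ are absolutely continuous on $[0,T]$, and for a.e.\ $t$
\begin{equation}\label{mono}
\text{\rm(i)}\quad(\log H)'\ge\frac F{32s}-2,\qquad\qquad
\text{\rm(ii)}\quad\Big(\frac\A F\Big)'\le C\sqrt{\frac\A s}.
\end{equation}
\end{lemma}

\begin{proof}
As $A_0$ does not depend on $t$, approximation by smooth functions in $W^{2,1}_2$ shows that $H$ and $D$ are absolutely continuous, with
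\begin{equation}\label{der}
H'=2(v_t,v),\qquad D'=2(v_t,S_0v)+\int(\p_tW_0)v^2 .
\end{equation}
By \eqref{conj} and \eqref{D}, $H'=2(Sv,v)+2(e^{-\phi}Pw,v)\ge D/32-2H$, which is (i). We prove (ii) in four steps.

\medskip
\noindent\textbf{Step 1}: We show that
\begin{equation}\label{ell}
\|\n^2v\|+\|m\n v\|+\|m^2v\|\le C\|S_0v\|.
\end{equation}
By \eqref{m}, $|\n(m^2)|=2|x|/s^2\le2m^3/\A$. Hence
\begin{align*}
(S_0v,m^2v)&=\int\big(m^2A_0\n v\cdot\n v+W_0m^2v^2+vA_0\n v\cdot\n(m^2)\big)\\
&\ge\Big(\frac1{32}-\frac3{2\A}\Big)\big(\|m\n v\|^2+\|m^2v\|^2\big).
\end{align*}
Since $\A\ge100$, the Cauchy--Schwarz inequality bounds the last two terms in \eqref{ell}. For the first one, $|A_0-\mathbb I_n|\le\frac12$ gives
\[
\|\n^2v\|=\|\Delta v\|\le\|S_0v\|+\|W_0v\|+\tfrac12\|\n^2v\|+C\|\n v\|,
\]
and \eqref{ell} follows from \eqref{W} and $m\ge1$.

\medskip
\noindent\textbf{Step 2}: Let $f=e^{-\phi}P_0w$, so that $v_t=S_0v+f-X_0v$. We show that
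\begin{equation}\label{f}
\|f\|\le C\sqrt s\,\|S_0v\|.
\end{equation}
By \eqref{norm},
\[
|(P-P_0)w|\le C\big(\sqrt s\,|\n^2w|+|\n w|+\A^2\sqrt s\,|w|\big).
\]
Insert $w=e^\phi v$. By \eqref{m} we have $|\n\phi|\le m$, $|\n^2\phi|\le Cm^2$, $1\le\sqrt s\,m$ and $\A^2\le m^2$. Thus
\[
e^{-\phi}|(P-P_0)w|\le C\sqrt s\,\big(|\n^2v|+m|\n v|+m^2|v|\big).
\]
Also $\|e^{-\phi}Pw\|\le\|v\|\le\sqrt s\,\|m^2v\|$. So \eqref{f} follows from \eqref{ell}.

\medskip
\noindent\textbf{Step 3}: We show that
\begin{equation}\label{sD}
(sD)'\ge2s(S_0v+f,S_0v)-Cs\sqrt D\,\|S_0v\|.
\end{equation}
Put $z=A_0x$. In \eqref{der} substitute $v_t=S_0v+f-X_0v$, and evaluate $2s(X_0v,S_0v)$ by Lemma \ref{rellich}. The terms $\int A_0\n v\cdot\n v$ cancel. Using $|x|\le sm$ and \eqref{W} in the error, we get
\begin{equation}\label{id}
(sD)'=2s(S_0v+f,S_0v)+\int\Big(\p_t(sW_0)+\frac12z\cdot\n W_0\Big)v^2+O(sR),
\end{equation}
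where $R=\int m\big(|\n v|^2+m^2v^2+|v||S_0v|\big)$.

Write $W_0=p(x)/s^2+\A/s-V_0$, with $p=(2|x|^2-z\cdot x)/16$. Then $p=|x|^2/16+O(|x|^3)$, $\n p=x/8+O(|x|^2)$ and $z=x+O(|x|^2)$. Therefore
\[
\p_t(sW_0)+\frac12z\cdot\n W_0=\frac{\frac12z\cdot\n p-p}{s^2}-V_0-\frac12z\cdot\n V_0=O\Big(\frac{|x|^3}{s^2}+\A^2\Big)=O(sm^3),
\]
by \eqref{m}. So the integral in \eqref{id} is also $O(sR)$. Finally, by \eqref{D} and \eqref{ell},
\[
R\le\big(\|\n v\|+\|mv\|\big)\big(\|m\n v\|+\|m^2v\|+\|S_0v\|\big)\le C\sqrt D\,\|S_0v\|.
\]
This proves \eqref{sD}.

\medskip
\noindent\textbf{Step 4}: (Conclusion) Let $\lambda=D/H$ and $g=S_0v-\lambda v$. Then $(g,v)=0$, so
\[
(S_0v,g)=\|g\|^2,\qquad\|S_0v\|^2=\|g\|^2+\lambda^2H .
\]
Since $H'=2(S_0v+f,v)$, the estimates \eqref{sD} and \eqref{f} give
\begin{align*}
HF'=(sD)'-s\lambda H'&\ge2s(S_0v+f,g)-Cs\sqrt D\,\|S_0v\|\\
&\ge s\|g\|^2-s\|f\|^2-Cs\sqrt D\,\|S_0v\|\\
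&\ge s\|g\|^2-Cs^2\big(\|g\|^2+\lambda^2H\big)-Cs\sqrt{\lambda H}\,\big(\|g\|+\lambda\sqrt H\big).
\end{align*}
As $s\le1/(2\A_0)$, we can fix $\A_0$ so that $Cs^2\le s/2$ here. Young's inequality then absorbs the remaining term containing $g$. Since $F=s\lambda$, we obtain
\[
F'\ge-C\big(F^2+F+s^{-1/2}F^{3/2}\big)\ge-\frac{CF^2}{\sqrt{\A s}},
\]
where the last step uses $F\ge\A/32\ge1$ and $\A s\le1$. This is (ii).
\end{proof}

To apply Lemma \ref{freq} to a truncated solution we need a lower bound for $H$. The following lemma supplies it. It plays the role of \cite[Lemma 5]{EFV} and \cite[Lemma 3.2]{AB}, and its proof is a weighted energy estimate of Davies--Gaffney type \cite{Da}.

\begin{lemma}\label{mon}
Assume \eqref{norm}, and let $0<\rho\le1/8$. Let $u\in W^{2,1}_2(Q_1)$ solve \eqref{meq}, with
\begin{equation}\label{hyp}
\sup_{0\le t\le1}\|u(\cdot,t)\|_{H^1(B_1)}\le1,\qquad\int_{B_\rho}u^2(x,0)\,dx\ge e^{-\A}.
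\end{equation}
Then $\int_{B_{2\rho}}u^2(x,t)\,dx\ge e^{-4\A}$ for $0\le t\le\rho^2/(16\A)$.
\end{lemma}

\begin{proof}
Let $\mu=\A/\rho$, $\eta=(e^{\mu(2\rho-|x|)}-1)_+$ and $E(t)=\int\eta^2u^2$. Since $|\n\eta|^2\le2\mu^2(\eta^2+1)$ and $|V|\le\mu^2$, the equation and \eqref{hyp} give
\[
E'=2\int\big(A\n(\eta u)\cdot\n(\eta u)-u^2A\n\eta\cdot\n\eta-V\eta^2u^2\big)\ge-8\mu^2(E+1).
\]
Moreover $E(0)\ge(e^\A-1)^2e^{-\A}\ge e^\A-2$. For $t$ in the stated range $8\mu^2t\le\A/2$, so
\[
E(t)+1\ge e^{-\A/2}(e^\A-1)\ge2 .
\]
The lemma follows, because $\eta\le e^{2\A}$ and $\eta$ vanishes outside $B_{2\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second inequality in \eqref{df} holds because $I\ge2^{-1/I}\ge r^{1/I}$. We prove the first in three steps.

\medskip
\noindent\textbf{Step 1}: We show that there are $\rho\in(0,1/8]$ and $C_1\ge1$, depending only on $n$, such that the hypotheses of Lemma \ref{mon} imply
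\begin{equation}\label{loc}
\int_{B_r}u^2(x,0)\,dx\ge r^{C_1\A}\qquad\text{for }0<r\le1/2 .
\end{equation}

Let $T=\rho^2/(16\A)$ and $0<a\le T$, so that $\A s\le\rho^2/8$. Take $w=\psi u$, where $\psi\in C_0^\infty(B_1)$ is fixed, with $0\le\psi\le1$ and $\psi=1$ in $B_{1/2}$. Then $H=s^{2\A}\int w^2e^{-|x|^2/4s}$. By \eqref{hyp}, Lemma \ref{mon} and $4\A\le\rho^2/s$,
\begin{equation}\label{H}
s^{2\A}e^{-2\rho^2/s}\le H\le s^{2\A}\qquad\text{on }[0,T].
\end{equation}
The function $Pw=2A\n\psi\cdot\n u+u\D(A\n\psi)$ vanishes in $B_{1/2}$. Hence, if $\rho$ is small enough,
\[
\|e^{-\phi}Pw\|^2\le Cs^{2\A}e^{-1/(16s)}\le Ce^{-1/(32s)}H\le H .
\]
Thus Lemma \ref{freq} applies.

Let $t_1$ be a minimum point of $F$ on $[T/2,T]$. Integrate \eqref{mono}(i) over this interval, on which $T/2\le s\le2T$. By \eqref{H},
\[
\frac{F(t_1)}{128}-T\le\log\frac{H(T)}{H(T/2)}\le2\A\log2+\frac{4\rho^2}T\le66\A .
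\]
So $F(t_1)\le10^4\A$, with a constant that does not depend on $\rho$. Integrating \eqref{mono}(ii) over $[0,t_1]$, we find
\[
\frac\A{F(0)}\ge\frac\A{F(t_1)}-C\sqrt{\A T}\ge10^{-4}-C\rho .
\]
We now fix $\rho$ so small that this gives $F(0)\le2\cdot10^4\A$, for every $a\in(0,T]$. By \eqref{m} and \eqref{D},
\[
\int|x|^2v^2(x,0)\le32a^2D(0)=32aF(0)H(0)\le10^6a\A H(0).
\]
Given $0<r\le\rho$, choose $a=r^2/(\kappa\A)$ with $\kappa=2\cdot10^6$. Then $a\le T$, and by Chebyshev's inequality $B_r$ carries at least half of the mass of $v^2(\cdot,0)$. Consequently
\begin{equation}\label{dub}
e^{-\kappa\A}\int_{B_{2r}}u^2(x,0)\,dx\le a^{-2\A}H(0)\le2\int_{B_r}u^2(x,0)\,dx\qquad(0<r\le\rho).
\end{equation}
Starting from any $r\le1/2$, at most $\log_2(1/r)$ uses of \eqref{dub} lead to a radius at least $\rho$. By \eqref{hyp},
\[
\int_{B_r}u^2(x,0)\,dx\ge e^{-\A}(2e^{\kappa\A})^{-\log_2(1/r)},
\]
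which implies \eqref{loc}.

\medskip
\noindent\textbf{Step 2}: We return to the hypotheses of the theorem. The first inequality in \eqref{df} is homogeneous in $u$, so we may assume that $C_0M^4\int_{Q_4}u^2=1$. Since $1+\|V\|_{L^\infty}\le M^2$, Lemma \ref{reg} with $h=-Vu$ gives $\|u(\cdot,t)\|_{H^1(B_3)}\le1$ for $0\le t\le9$.

We show that there is a universal $\delta\in(0,1/8]$ such that, for all $y\in B_1$ and $\A\ge\A_0M$,
\begin{equation}\label{prop}
\int_{B_\delta(y)}u^2(x,0)\,dx\ge e^{-\A}\quad\Longrightarrow\quad\int_{B_r(y)}u^2(x,0)\,dx\ge r^{C_1\A}\quad\text{for }0<r\le1/2 .
\end{equation}
For $0<\ell\le\Lambda^{-1/2}$, the matrix $L=\ell A(y,0)^{1/2}$ is a contraction. The function
\[
\tilde u(x,t)=(\det L)^{1/2}\,u(y+Lx,\ell^2t)
\]
belongs to $W^{2,1}_2(Q_1)$ and satisfies the first condition in \eqref{hyp}. It solves \eqref{meq} with the coefficients
\[
\tilde A=A(y,0)^{-1/2}A(y+Lx,\ell^2t)A(y,0)^{-1/2},\qquad\tilde V=\ell^2V(y+Lx,\ell^2t).
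\]
If $\ell$ is a small universal constant, these satisfy \eqref{norm}, because $\A\ge M$. Put $\delta=\ell\rho\Lambda^{-1/2}$. Then $B_\delta(y)\subset y+LB_\rho$ and $y+LB_r\subset B_r(y)$. Since the integral of $\tilde u^2(\cdot,0)$ over $B_r$ equals that of $u^2(\cdot,0)$ over $y+LB_r$, Step 1 applied to $\tilde u$ proves \eqref{prop}.

\medskip
\noindent\textbf{Step 3}: (Conclusion) By our normalization, $I=(C_0M^4\Theta)^{-1}\le1$. Cover $B_1$ by a universal number $J$ of balls of radius $\delta$ with centers in $B_1$. One of them, say $B_\delta(y_1)$, carries mass at least $I/J$. So the hypothesis of \eqref{prop} holds at $y_1$ with
\[
\A_1=\A_0M+\log(J/I).
\]
Choose points $y_1,\dots,y_k=0$ on the segment from $y_1$ to $0$, with $|y_{j+1}-y_j|\le\delta/2$ and $k\le2+2/\delta$. We have $B_{\delta/2}(y_j)\subset B_\delta(y_{j+1})$. Hence, if the hypothesis of \eqref{prop} holds at $y_j$ with $\A_j$, it holds at $y_{j+1}$ with $\A_{j+1}=C_1\log(2/\delta)\,\A_j$. Applying \eqref{prop} at $y_k=0$, we obtain a universal $N_1$ such that
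\[
\int_{B_r}u^2(x,0)\,dx\ge r^{N_1\A_1}\ge r^{N_1\A_1}I\qquad\text{for }0<r\le1/2 .
\]
Finally, $\log(J/I)\ge0$ and $4\log M\le M/2+5$, so
\[
0<\frac{\A_1}{2\A_0}\le\frac M2+\log(JC_0M^4\Theta)\le M+\log(e^5JC_0\Theta).
\]
Thus $N_1\A_1\le\mathcal K$ if $N=\max\{2\A_0N_1,\,e^5JC_0\}$, and \eqref{df} is proved.
\end{proof}

\end{document}
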